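# A short proof of robust Gaussian noise stability, with the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mossel and Neeman proved that two sets which nearly attain equality in Borell's noise stability inequality are close to parallel half-spaces, with a dimension-free polynomial rate. We give a short, self-contained proof of their theorem in its full two-function form. The deficit splits exactly into two nonnegative terms, expressed through one Lipschitz function. One term forces this function to be nearly linear, and the other forces the set to be nearly one of its sublevel sets. The proof also gives Borell's inequality and its equality cases, and it improves the exponent of the deficit to the optimal value $1/2$ for every correlation.

## 1. Introduction

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$. Expectations and norms of functions on $\mathbb R^n$ refer to $\gamma$, and all sets and functions are measurable. Let $\phi$ and $\Phi$ be the standard normal density and distribution function. The letter $C$ denotes absolute constants.

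Fix $0<\rho<1$. Let $X,Y$ be jointly Gaussian vectors, each with law $\gamma$, such that $\mathbb E X_iY_j=\rho\,1_{i=j}$. Put
$$J(s,t)=\Pr\big(\Phi(X_1)\le s,\ \Phi(Y_1)\le t\big).$$
For $f,g:\mathbb R^n\to[0,1]$ define
$$\delta=\delta_\rho(f,g)=J(\mathbb Ef,\mathbb Eg)-\mathbb E\,J(f(X),g(Y)),\qquad m=\mathbb Ef\,(1-\mathbb Ef)\,\mathbb Eg\,(1-\mathbb Eg).$$
For indicator functions the deficit is $\delta=J(\gamma(A),\gamma(B))-\Pr(X\in A,\,Y\in B)$. Borell's inequality [7] says that $\delta\ge0$.

Call $(f_*,g_*)$ a *model pair* if, for some $\xi\in\mathbb R^n$ and $\alpha,\beta\in\mathbb R$, it equals
$$\big(\Phi(\langle\xi,x\rangle+\alpha),\ \Phi(\langle\xi,x\rangle+\beta)\big),$$
or if $\xi\neq0$ and it equals $\big(1_{\langle\xi,x\rangle+\alpha\ge0},\ 1_{\langle\xi,x\rangle+\beta\ge0}\big)$.

### Previous results

Mossel and Neeman [13, Theorem 1.3] identified the model pairs as the equality cases. Their main theorem [13, Theorem 1.4] says that $(f,g)$ is within $L^1$ distance
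$$C(\rho)\,m^{-C(\rho)}\,\delta^{\frac14\frac{(1-\rho)(1-\rho^2)}{1+3\rho}}\tag{1}$$
of a model pair. (The arXiv text prints a positive power of $m$. The power must be negative, as one sees by fixing an arbitrary $f$ and letting $g$ be a constant that tends to $0$.) Their proof differentiates along the Ornstein–Uhlenbeck semigroup. It then uses the reverse Hölder inequality, exponential integrability and median estimates, a two-function Poincaré inequality, interpolation in time, and a two-stage time reversal.

The later proofs that we know treat a single set, $f=g=1_A$.

- Eldan [8] used stochastic calculus to prove $\delta\ge c_{\gamma(A)}\sqrt{1-\rho}\;d^2/|\log d|$ for $d<e^{-1/\rho}$, where $d$ is the distance from $A$ to a suitable half-space. He conjectured that the logarithm can be removed.
- Heilman [9] obtained an estimate without the logarithm, given a lower bound on the barycenter of $A$. He adapts the variational method of Barchiesi, Brancolini and Julin [2], which requires existence, regularity and second variation arguments for a penalized problem.
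- Jones [10] recently gave a short compactness proof, based on a regularity lemma for Gaussian polynomials proved with ultraproducts. Compactness gives no rate, so it does not yield (1).

### What is new

**Theorem 1.** *Let $0<\rho<1$ and $f,g:\mathbb R^n\to[0,1]$, with $m>0$. Then $\delta\ge0$, and there is a model pair such that*
$$\|f-f_*\|_1+\|g-g_*\|_1\le \rho^{-C}\,m^{-C/(1-\rho)}\,\sqrt\delta .$$
*Moreover, $\delta=0$ if and only if $(f,g)$ is almost everywhere a model pair. If $\delta>0$, one can take $f_*(x)=\Phi(\langle\xi,x-y\rangle)$ and $g_*(x)=\Phi(\langle\xi,x-z\rangle)$ with $\xi,y,z\in\mathbb R^n$.*

Since $\delta\le1$, this contains (1). The exponent $1/2$ is optimal, and to our knowledge it is new for two sets or functions. The estimate of [13, Theorem 1.5] for $\rho\to1$ also follows, with $1/2$ in place of $1/4-\epsilon$.

**Corollary 2.** *If $\frac12\le\rho<1$ and $\mathbb Ef=\frac12$, then*
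$$\inf_{\xi\in\mathbb R^n}\|f-\Phi(\langle\xi,\cdot\rangle)\|_1\le C\left(\frac{\delta_\rho(f,f)}{\sqrt{1-\rho}}\right)^{1/2}.$$

The main contribution is the proof, which consists of one lemma (Section 3) and four short steps (Section 4). It works at the single correlation $\rho$, so there is no flow to estimate or to reverse. It uses no stochastic calculus, regularity theory, compactness or earlier stability theorem. Its inputs are three classical facts, whose proofs we include.

## 2. Three classical facts

A *unit linear form* is a function $\ell(x)=\langle\theta,x\rangle$ with $|\theta|=1$. It is standard normal under $\gamma$, and integration by parts gives $\mathbb E[\ell u]=\mathbb E\,\partial_\theta u$ for Lipschitz $u$. We write $Z$ for a standard normal variable.

Put $\sigma=\sqrt{1-\rho^2}$ and $T_\rho g(x)=\int g(\rho x+\sigma y)\,d\gamma(y)$. The operator $T_\rho$ preserves means and contracts $L^1$. It satisfies
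$$\mathbb E f(X)g(Y)=\mathbb E[f\,T_\rho g],\qquad T_\rho1_{\{\ell\le b\}}=\Phi\Big(\frac{b-\rho\ell}{\sigma}\Big).$$

**Fact A** (Bakry–Ledoux [1]). *If $0\le g\le1$ and $0<\mathbb Eg<1$, then $\Phi^{-1}(T_\rho g)$ is $(\rho/\sigma)$-Lipschitz.*

*Proof.* Fix $x$ and a unit linear form $\ell=\langle\theta,\cdot\rangle$. Put $G(y)=g(\rho x+\sigma y)$ and write $T_\rho g(x)=\mathbb EG=\Phi(c)$. Differentiating the Gaussian kernel gives
$$\frac\sigma\rho\,\partial_\theta T_\rho g(x)=\mathbb E[\ell G]=\mathbb E[(\ell+c)G]-c\Phi(c)\le\mathbb E(\ell+c)_+-c\Phi(c)=\phi(c).$$
The chain rule finishes the proof. ∎

**Fact B** (Gaussian isoperimetry [6, 14]). *If $w$ is $1$-Lipschitz and $F(s)=\gamma(w\le s)$, then $s\mapsto\Phi^{-1}(F(s))-s\in[-\infty,\infty]$ is nondecreasing.*

The appendix recalls the short derivation of Fact B from Fact A.

**Fact C.** *Every Lipschitz function $u$ satisfies $2\|u\|_2^2\le\|\nabla u\|_2^2+|\mathbb E\nabla u|^2+2(\mathbb Eu)^2$.*

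*Proof.* Let $u_k$ be the degree $k$ part of the Hermite expansion of $u$. Then $u_0=\mathbb Eu$, $\|u_1\|_2=|\mathbb E\nabla u|$ and $\|\nabla u\|_2^2=\sum_k k\|u_k\|_2^2$. ∎

## 3. Lipschitz functions with nearly Gaussian distribution

Suppose that $w$ is $1$-Lipschitz and exactly standard normal. Fact C gives $|\mathbb E\nabla w|\ge1$, so $w$ is linear. We need a version in which the distribution of $w$ is known only approximately, and only on an interval. We therefore truncate.

For $R\ge3$ define
$$\Psi(s)=\begin{cases}R\sin(s/R),&|s|\le\pi R/2,\\ R\operatorname{sgn}s,&|s|>\pi R/2.\end{cases}$$
The derivative $\Psi'$ is Lipschitz, takes values in $[0,1]$, and vanishes outside $[-2R,2R]$. Since $1-\Psi'(s)\le s^2/(2R^2)$, we have $|s-\Psi(s)|\le|s|^3/(6R^2)$. Hence
$$\|Z-\Psi(Z)\|_2\le\sqrt{15}/54<1/9.\tag{2}$$
Also, for $|s|\ne\pi R/2$,
$$s\Psi'(s)-\Psi''(s)=(1+R^{-2})\Psi(s)-\mu(s),\quad\text{with $\mu$ nondecreasing and } |\mu|\le2R.\tag{3}$$
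Indeed, on $|s|\le\pi R/2$ we take $\mu(s)=R\sin(s/R)-s\cos(s/R)$. This has derivative $(s/R)\sin(s/R)\ge0$ and runs from $-R$ to $R$. Outside that interval, $\mu(s)=(R+1/R)\operatorname{sgn}s$.

**Lemma 3.** *Let $w:\mathbb R^n\to\mathbb R$ be $1$-Lipschitz with distribution function $F$. If $|F-\Phi|\le\varepsilon$ on $[-2R,2R]$, then some unit linear form $\ell$ satisfies*
$$\|\Psi(w)-\Psi(\ell)\|_2\le CR\sqrt\varepsilon .$$

*Proof.* Since $|\Psi|\le R$, we may assume $\varepsilon\le1$. Choose a unit vector $\theta$ such that $\mathbb E\nabla(\Psi(w))$ is a nonnegative multiple of $\theta$. Put
$$\ell=\langle\theta,\cdot\rangle,\qquad u=\Psi(w)-\Psi(\ell),\qquad \eta=R^2\varepsilon .$$
If $G:\mathbb R\to\mathbb R$ is Lipschitz and $G'=0$ outside $[-2R,2R]$, then
$$|\mathbb EG(w)-\mathbb EG(\ell)|=\Big|\int G'(s)\,(\Phi(s)-F(s))\,ds\Big|\le4R\varepsilon\,\|G'\|_\infty.\tag{4}$$
Taking $G=\Psi$ and $G=\Psi^2$ gives, with absolute implied constants,
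$$(\mathbb Eu)^2=O(\eta),\qquad -2\,\mathbb E[\Psi(\ell)u]=\|u\|_2^2+O(\eta).\tag{5}$$
We now bound the other two terms on the right side of Fact C.

*The term $\|\nabla u\|_2^2$.* We have $\nabla(\Psi(w))=\Psi'(\ell)\theta+\nabla u$, and this vector has length at most $\Psi'(w)$. Therefore
$$\|\nabla u\|_2^2\le\mathbb E\Psi'(w)^2-\mathbb E\Psi'(\ell)^2-2\,\mathbb E[\Psi'(\ell)\,\partial_\theta u].$$
Apply (4) with $G=(\Psi')^2$, and integrate the last term by parts using (3). This gives
$$\|\nabla u\|_2^2\le O(\eta)-2(1+R^{-2})\,\mathbb E[\Psi(\ell)u]+2\,\mathbb E[\mu(\ell)u].$$
Since $\mu$ is nondecreasing and $\Psi'\ge0$, we have $\mu(\ell)u\le\int_\ell^w\mu(s)\Psi'(s)\,ds$ pointwise. So (4), with $G'=\mu\Psi'$, gives $\mathbb E[\mu(\ell)u]\le 8\eta$. By (5),
$$\|\nabla u\|_2^2\le\tfrac{10}9\|u\|_2^2+O(\eta).\tag{6}$$

*The term $|\mathbb E\nabla u|^2$.* Both $\mathbb E\nabla(\Psi(w))$ and $\mathbb E\nabla(\Psi(\ell))$ lie on the segment from $0$ to $\theta$. Hence $\mathbb E\nabla u=q\theta$ with $|q|\le1$. Also $q=\mathbb E[\ell u]$, so $|q|\le\|u\|_2$. Writing $\ell=\Psi(\ell)+(\ell-\Psi(\ell))$ and using (5) and (2), we get
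$$|q|\le\tfrac12\|u\|_2^2+O(\eta)+\tfrac19\|u\|_2 .$$
Multiply by $|q|\le\min(1,\|u\|_2)$ to obtain
$$|\mathbb E\nabla u|^2\le\big(\tfrac12+\tfrac19\big)\|u\|_2^2+O(\eta).\tag{7}$$

Inserting (5), (6) and (7) into Fact C gives $2\|u\|_2^2\le\frac{31}{18}\|u\|_2^2+O(\eta)$. Thus $\|u\|_2^2=O(\eta)$. ∎

## 4. The theorem for sets

**Theorem 4.** *Let $\gamma(A)=\Phi(a)$ and $\gamma(B)=\Phi(b)$ with $a,b\in\mathbb R$. Define $\delta$ and $m$ for the pair $(1_A,1_B)$. Then $\delta\ge0$, and some unit linear form $\ell$ satisfies*
$$\gamma(A\,\triangle\,\{\ell\le a\})+\gamma(B\,\triangle\,\{\ell\le b\})\le\rho^{-C}m^{-C/(1-\rho)}\sqrt\delta .$$

*Proof.* Define a decreasing function $h$ and a function $w:\mathbb R^n\to\mathbb R$ by
$$h(s)=\Phi\Big(\frac{b-\rho s}\sigma\Big),\qquad T_\rho1_B=h(w).$$
If $B=\{\ell\le b\}$, then $w=\ell$. In general, $w$ is $1$-Lipschitz by Fact A. By Fact B, its distribution function has the form
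$$F(s)=\Phi(s+D(s)),\qquad D:\mathbb R\to[-\infty,\infty]\ \text{ nondecreasing}.$$
Let $p=-h'$, which is a probability density on $\mathbb R$. Set
$$R=3+|a|+|b|,\qquad\kappa=\rho\,\phi(4R/\sigma).$$
Then $p\ge\kappa$ and $\phi\ge\kappa$ on $[-3R,3R]$.

We write $U\lesssim V$ for $U\le\kappa^{-C}V$. Since $\kappa^{-1}\ge R\ge3$, this notation absorbs absolute constants and powers of $R$. The bounds $m\le1/16$ and $m\le e^{-(a^2+b^2)/2}$ give $R^2\le C\log(1/m)$, and so $\kappa^{-1}\le\rho^{-1}m^{-C/(1-\rho)}$. It therefore suffices to show that $\delta\ge 0$ and that both symmetric differences have measure $\lesssim\sqrt\delta$.

**Step 1: splitting the deficit.** By definition, $\delta=\mathbb E[1_{Z\le a}h(Z)]-\mathbb E[1_Ah(w)]$. Since $\gamma(A)=\Phi(a)$, we may subtract $h(a)$ from $h$ in both terms. Thus
$$\delta=\mathbb E(h(Z)-h(a))_+-\mathbb E\big[1_A(h(w)-h(a))\big]=\delta_1+\delta_2,$$
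where
$$\delta_1=\int_{A\triangle\{w\le a\}}|h(w)-h(a)|\,d\gamma,\qquad \delta_2=\mathbb E(h(Z)-h(a))_+-\mathbb E(h(w)-h(a))_+ .\tag{8}$$
Since $h(t)=\int_t^\infty p$, Fubini's theorem gives
$$\delta_2=\int_{-\infty}^ap\,(\Phi-F)\,ds=\int_a^\infty p\,(F-\Phi)\,ds.\tag{9}$$
The two integrals agree because $\int pF=\mathbb Eh(w)=\Phi(b)=\mathbb Eh(Z)=\int p\Phi$.

The difference $F-\Phi$ has the sign of the nondecreasing function $D$. If $D(a)\le0$, the first integrand in (9) is nonnegative. If $D(a)\ge0$, the second one is. Hence $\delta_1,\delta_2\ge0$. This proves Borell's inequality and shows that $\delta_1,\delta_2\le\delta\le1$.

**Step 2: the distribution of $w$ is nearly Gaussian.** We claim that
$$|F-\Phi|\le\varepsilon:=2\kappa^{-4}\delta\quad\text{on }[-2R,2R].\tag{10}$$
We may assume $\varepsilon<1$. We treat the case $D(a)\ge0$. The other case is its mirror image, with the two integrals in (9) exchanged.

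On $[2R,2R+1]$ we have $p\ge\kappa$ and $F-\Phi\ge\kappa\min(D(2R),1)$. The second integral in (9) therefore gives $\kappa^2\min(D(2R),1)\le\delta$. As $\delta<\kappa^2$, it follows that $D(2R)\le\kappa^{-2}\delta$.

By monotonicity of $D$, we get $F-\Phi\le\kappa^{-2}\delta$ on all of $(-\infty,2R]$. The first integral in (9) now gives
$$\int_{-\infty}^ap\,(\Phi-F)_+\,ds=\delta_2+\int_{-\infty}^ap\,(F-\Phi)_+\,ds\le2\kappa^{-2}\delta .$$
If $D(-2R)<0$, the interval $[-2R-1,-2R]$ contributes at least $\kappa^2\min(-D(-2R),1)$ to the left side. Hence $D(-2R)\ge-\varepsilon$. So $|D|\le\varepsilon$ on $[-2R,2R]$, which proves (10).

By Lemma 3, we can now fix a unit linear form $\ell=\langle\theta,\cdot\rangle$ such that
$$\|\Psi(w)-\Psi(\ell)\|_1\lesssim\sqrt\delta.\tag{11}$$

**Step 3: any $\ell$ satisfying (11) gives a half-space close to $A$.** Let $0<t\le1$. Where $w>a+t$, we have $|h(w)-h(a)|\ge\kappa t$. So (8) and (10) give
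$$\gamma(A\cap\{w>a\})\le F(a+t)-F(a)+\frac{\delta_1}{\kappa t}\le t+2\varepsilon+\frac\delta{\kappa t}.$$
Take $t=\sqrt\delta$, or let $t\downarrow0$ if $\delta=0$. We obtain $\gamma(A\cap\{w>a\})\lesssim\sqrt\delta$.

Next put $S_t=\{w\le a+t<\ell\}$ for $0\le t\le1$. We compare $S_0$ with $S_t$ by a translation, as in Barchiesi and Julin [3, Lemma 2]. The part of $S_0$ where $\ell>a+1$ is contained in $S_t$. The rest of $S_0$ is carried into $S_t$ by $x\mapsto x+t\theta$, because $w$ is $1$-Lipschitz. On that part, the translation multiplies the Gaussian density by $\phi(\ell+t)/\phi(\ell)\ge\kappa$. Hence $\gamma(S_0)\le(1+\kappa^{-1})\gamma(S_t)$.

Since $\Psi'\ge\cos1>\frac12$ on $[a,a+1]$, Fubini's theorem and (11) give
$$\gamma(S_0)\lesssim\int_0^1\Psi'(a+t)\,\gamma(S_t)\,dt\le\mathbb E(\Psi(\ell)-\Psi(w))_+\lesssim\sqrt\delta .$$
The sets $A$ and $\{\ell\le a\}$ have equal measure, so
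$$\gamma(A\,\triangle\,\{\ell\le a\})=2\gamma(A\cap\{\ell>a\})\le2\gamma(A\cap\{w>a\})+2\gamma(S_0)\lesssim\sqrt\delta.\tag{12}$$

**Step 4: the same $\ell$ works for $B$.** Exchanging $A$ and $B$ leaves $\delta$, $R$ and $\kappa$ unchanged. It replaces $h$ and $w$ by $\tilde h$ and $\tilde w$, where
$$\tilde h(s)=\Phi\Big(\frac{a-\rho s}\sigma\Big),\qquad T_\rho1_A=\tilde h(\tilde w).$$
The function $\tilde h$ is monotone and $\kappa\Psi'\le|\tilde h'|$ everywhere. Hence, by (12),
$$\kappa\,\|\Psi(\tilde w)-\Psi(\ell)\|_1\le\|\tilde h(\tilde w)-\tilde h(\ell)\|_1=\|T_\rho(1_A-1_{\{\ell\le a\}})\|_1\lesssim\sqrt\delta .$$
So (11) holds for $\tilde w$ with the same $\ell$. Step 3, applied to the pair $(B,A)$, gives $\gamma(B\,\triangle\,\{\ell\le b\})\lesssim\sqrt\delta$. ∎

## 5. Functions and consequences

**Proof of Theorem 1.** As in [13], pass to the subsets of $\mathbb R^{n+1}$
$$A=\{(x,s):\Phi(s)\le f(x)\},\qquad B=\{(x,s):\Phi(s)\le g(x)\}.\tag{13}$$
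They have measures $\mathbb Ef$ and $\mathbb Eg$. Conditioning on the first $n$ coordinates of both Gaussian vectors shows that their deficit is $\delta_\rho(f,g)$. Theorem 4 gives $\delta\ge0$ and a unit linear form $\ell(x,s)=\langle v,x\rangle+\tau s$.

Let $f_*(x)$ and $g_*(x)$ be the one-dimensional Gaussian measures of the sections of $\{\ell\le a\}$ and $\{\ell\le b\}$ over $x$. If $\tau\ne0$, then
$$f_*(x)=\Phi\Big(\frac{a-\langle v,x\rangle}{|\tau|}\Big),\qquad g_*(x)=\Phi\Big(\frac{b-\langle v,x\rangle}{|\tau|}\Big).$$
If $\tau=0$, they are indicators of parallel half-spaces. In both cases they form a model pair. By Fubini's theorem,
$$\|f-f_*\|_1\le\gamma(A\,\triangle\,\{\ell\le a\}),\qquad\|g-g_*\|_1\le\gamma(B\,\triangle\,\{\ell\le b\}).$$
This proves the estimate, and shows that $\delta=0$ only for model pairs. Conversely, for a model pair the sets (13) are parallel half-spaces, so $\delta=0$.

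Finally, every model pair is an $L^1$ limit of model pairs of the first kind with $\xi\ne0$. These can be written as $(\Phi(\langle\xi,x-y\rangle),\Phi(\langle\xi,x-z\rangle))$. When $\delta>0$, we may use such a pair after increasing $C$. ∎

**Proof of Corollary 2.** As in [13], we use the subadditivity argument of Kane [11] and Kindler and O'Donnell [12]. Let $A$ be as in (13), so that $\gamma(A)=\frac12$. Let $W,W'$ be independent standard Gaussian vectors in $\mathbb R^{n+1}$. Put
$$W_t=W\cos t+W'\sin t,\qquad N(t)=\Pr(W_0\in A,\ W_t\notin A).$$
Stationarity and the union bound give $N(kt)\le kN(t)$ for positive integers $k$. For a half-space through the origin, the corresponding probability is $t/(2\pi)$ when $0\le t\le\pi$. So the deficit of $(A,A)$ at correlation $\cos t$ is $N(t)-t/(2\pi)$.

Write $\rho=\cos t$ with $0<t\le\pi/3$, and take $k=\lfloor\pi/(3t)\rfloor$. Then $kt\in[\pi/6,\pi/3]$. Also $k\le(1-\rho)^{-1/2}$, because $t^2\ge2(1-\rho)$. The deficit of $(A,A)$ at correlation $\cos kt\in[\frac12,\frac{\sqrt3}2]$ is therefore at most $\delta_\rho(f,f)/\sqrt{1-\rho}$.

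Apply Theorem 4 at this correlation. Here $a=b=0$, and the constant is absolute. Taking sections as in the preceding proof gives the result. ∎

**Negative correlations.** Put $\tilde g(x)=1-g(-x)$. As noted in [13], the identity $J(s,t;\rho)=s-J(s,1-t;-\rho)$ gives $\delta_\rho(f,g)=-\delta_{-\rho}(f,\tilde g)$. Replacing $g$ by $\tilde g$ preserves $m$, $L^1$ distances and, up to null sets, the class of model pairs. So for $-1<\rho<0$ we have $\delta\le0$, and the remaining assertions of Theorem 1 hold with $|\rho|$ and $|\delta|$.

**The exponent is optimal.** We adapt an example from [8]. In dimension one take $B=(-\infty,0]$ and $A=(-\infty,-t]\cup(0,t]$, with $t>0$ small. Then $w(x)=x$, and (8) gives
$$\delta=\int_{-t}^t|h(s)-h(0)|\,d\gamma(s)=O_\rho(t^2).$$
Each function in a model pair on $\mathbb R$ is monotone, and $1_A$ is at $L^1$ distance at least $t/C$ from every monotone function. So no exponent larger than $1/2$ is possible.

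It is remarked in [13, Section 1.5] that the two-function exponent must tend to $0$ as $\rho\to1$. Theorem 1 shows that this is not so when the constant may depend on $\rho$. In the example given there, one set is a half-space, and the other is a half-space whose boundary has been displaced by an amount of order $t$. By (8), the deficit is of order $c(\rho)t^2$, so only the constant degenerates.

## Appendix. Proof of Fact B

This is the standard semigroup proof (see [1]) of a functional inequality of Bobkov [5]. Let $I=\phi\circ\Phi^{-1}$, so that $I''=-1/I$ and $I(0)=I(1)=0$. Let $f$ be Lipschitz with values in a compact subinterval of $(0,1)$, and put $f_r=T_rf$ for $0<r<1$.

We have $r\,\partial_rf_r=-(\Delta-\langle x,\nabla\rangle)f_r$ and $\nabla f_r=rT_r\nabla f$. Fact A says that $|\nabla f_r|\le r(1-r^2)^{-1/2}I(f_r)$. Integrating by parts,
$$-\frac d{dr}\,\mathbb EI(f_r)=\frac1r\,\mathbb E\frac{|\nabla f_r|^2}{I(f_r)}\le\frac{\mathbb E|\nabla f_r|}{\sqrt{1-r^2}}\le\frac r{\sqrt{1-r^2}}\,\mathbb E|\nabla f| .$$
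Integration over $0<r<1$ gives $I(\mathbb Ef)\le\mathbb EI(f)+\mathbb E|\nabla f|$. By continuity, this extends to all Lipschitz $f$ with values in $[0,1]$.

Apply it to $f=\min\{1,(s+t-w)_+/t\}$, for which $\mathbb E|\nabla f|\le(F(s+t)-F(s))/t$. As $t\downarrow0$, we have $f\to1_{\{w\le s\}}$ pointwise. Hence $I(F(s))\le F'(s)$ wherever $F$ is differentiable.

On the interval where $0<F<1$, the nondecreasing function $\Phi^{-1}\circ F$ therefore has derivative at least $1$ almost everywhere. A nondecreasing function grows by at least the integral of its derivative, so $\Phi^{-1}(F(s))-s$ is nondecreasing on this interval. It equals $-\infty$ where $F=0$ and $+\infty$ where $F=1$, so it is nondecreasing on $\mathbb R$. ∎
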